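\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[subsubsection]{Definition}
\newtheorem{rmk}[subsubsection]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\T}{\mathbb T}
\newcommand{\Fl}{\mathbb F_\ell}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Hk}{\mathcal H}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}

\title{$\iota$-pure horizontal $\ell$-adic sheaves\\ over number fields}
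\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a curve over a finite field, Deligne's weight-monodromy theorem holds for
every lisse sheaf that is pure for one isomorphism
$\iota:\Ql\to\C$. We show that the analogous statement is false for Huber's
horizontal sheaves over number fields, even for irreducible sheaves with
cyclotomic determinant and full monodromy. Over every totally real field
there is such a sheaf of rank $2$, unramified outside $\ell$, whose Frobenius
traces are algebraically independent. Its complex Euler factors can then be
prescribed almost at will by the choice of $\iota$. The main step is to show
that, for any group that is compact at infinity, the abstract Hecke algebra
injects into every irreducible component of the big $\ell$-adic Hecke
algebra. The weight-monodromy conjecture for varieties is not settled by
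these results.
\end{abstract}

\section{Introduction}

Let $F$ be a number field and let $\ell$ be a prime number. Huber \cite{Hu}
defined horizontal $\ell$-adic complexes on a variety over $F$ as those that
spread out over an open subset of $\Spec\mathcal O_F$, and she defined their
weights by reduction modulo primes. Morel \cite{Mo} constructed the six
operations for the horizontal perverse sheaves that have a weight filtration.
Her main input (\cite{Mo}, section 6) is Deligne's weight-monodromy theorem,
applied along divisors that dominate $\Spec\mathcal O_F$.

One would like to have the same theory over all of $\Spec\mathcal O_F$. This
requires the weight-monodromy theorem along the fibers over closed points.
For sheaves of geometric origin, that statement is the weight-monodromy
conjecture. It is known, for instance, for complete intersections in toric
varieties \cite{Sc}, but it is open in general.

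Over a function field, Deligne's proof makes no use of geometric origin.
Theorem 1.8.4 of \cite{De} only assumes that the sheaf is lisse on a dense open
subset and pure there for a single isomorphism $\iota:\Ql\to\C$. So it is
natural to ask whether finite ramification and $\iota$-purity also suffice over
a number field. In rank $1$, a general $\ell$-adic power of the cyclotomic
character gives an easy counterexample. The substantial case is that of an
irreducible sheaf whose determinant has finite order up to a Tate twist. Over a
function field, such a sheaf is pure for every $\iota$ (\cite{La}, Theorem
VII.6).

We show that the answer is negative in this case too, and that $\iota$-purity
at almost all places puts no constraint on the sizes of the individual
Frobenius eigenvalues at the remaining ones. The reason is a transcendence
statement: there are finitely ramified representations with large image whose
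Frobenius traces, at \emph{all} unramified places, are algebraically
independent.

This falls well short of the problem that motivates it. We neither prove nor
disprove the weight-monodromy conjecture. Our examples are pure for suitable
$\iota$, but not for all $\iota$, so they are not pure in the sense of
\cite{Hu} and \cite{Mo}. What they show is that a proof of the conjecture must
use more than the hypotheses of Deligne's theorem.

The closest earlier results are the following. Khare, Larsen and Ramakrishna
\cite{KLR} construct Galois representations with prescribed properties at
Frobenius elements, and Miller \cite{Mi} uses their method to violate the
Sato--Tate law. Those constructions allow infinitely many ramified primes, so
they do not give horizontal sheaves. Hida \cite{Hi} studies the transcendence
of Hecke operators in the big Hecke algebra of $\GL_2$. Our proof combines two
known ideas: the equidistribution of Hecke eigenvalues for the Plancherel
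measure (Serre \cite{Se2}; compare L\"uck \cite{Lu}), and the growth of ranks
in $\ell$-adic analytic towers (Harris \cite{Ha}, Calegari--Emerton
\cite{CE}). The representations of section \ref{regular} are built in the
manner of Greenberg \cite{Gr} and Cornut--Ray \cite{CR}.

The paper is organized as follows. Section \ref{reminders} recalls the notion
of $\iota$-weight and proves two elementary lemmas. The main results are stated
in section \ref{main}. Section \ref{hecke} proves the theorem on Hecke
algebras, and section \ref{ranktwo} deduces the existence of the sheaves of
rank $2$. Section \ref{regular} treats arbitrary adjoint groups when $\ell$ is
a regular prime. Section \ref{weights} gives the consequences for weights.

We use the following conventions.
\begin{itemize}
\item[-] $\Gamma_F$ is the Galois group of the maximal extension of $F$ that
is unramified at all finite places not dividing $\ell$.
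\item[-] The letter $v$ denotes a finite place of $F$ not dividing $\ell$. We
write $q_v$ for its norm and $\Frob_v\in\Gamma_F$ for a geometric Frobenius
element.
\item[-] $\chi$ is the $\ell$-adic cyclotomic character, so that
$\chi(\Frob_v)=q_v^{-1}$.
\item[-] Algebraic independence is over $\Q$. An infinite family is
algebraically independent if all its finite subfamilies are.
\end{itemize}

\section{Horizontal sheaves and $\iota$-weights}
\label{reminders}

\subsection{Weights}

A horizontal sheaf on $\Spec F$ is the same thing as a continuous
finite-dimensional $\Ql$-representation of $\Gal(\overline F/F)$ that is
unramified at almost all places.

\begin{defi} Let $\iota:\Ql\to\C$ be an isomorphism of fields. The
\emph{$\iota$-weight} of an eigenvalue $\alpha$ of $\Frob_v$ is the real number
$w$ such that $|\iota\alpha|=q_v^{w/2}$. A horizontal sheaf on $\Spec F$ is
\emph{$\iota$-pure of weight $w$} if, for almost all $v$, all the eigenvalues
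of $\Frob_v$ have $\iota$-weight $w$.
\end{defi}

\begin{lemma}\label{iota}
Let $(a_j)_{j\geq 1}$ be algebraically independent elements of $\Ql$, and let
$(B_j)_{j\geq 1}$ be uncountable subsets of $\C$. Then there is an isomorphism
$\iota:\Ql\to\C$ with $\iota(a_j)\in B_j$ for all $j$.
\end{lemma}

\begin{proof}
By induction, choose $b_j\in B_j$ outside the countable algebraic closure of
$\Q(b_1,\dots,b_{j-1})$. Extend $(a_j)$ and $(b_j)$ to transcendence bases of
$\Ql$ and $\C$. In both cases, the set of added elements has the cardinality of
the continuum. So $a_j\mapsto b_j$ extends to a bijection between the bases,
and then to an isomorphism of algebraically closed fields.
\end{proof}

\subsection{Very general points}

\begin{lemma}\label{point}
Let $A$ be a complete Noetherian local domain of characteristic $0$ whose
residue field is finite of characteristic $\ell$. Let $(f_j)$ be a countable
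family of nonzero elements of $A$. Then there is a continuous ring morphism
$x:A\to\Ql$, with image finite over $\Z_\ell$, such that $x(f_j)\neq 0$ for all
$j$.
\end{lemma}

\begin{proof}
By Cohen's structure theorem, $A$ is finite over a subring
$A_0=\Z_\ell[[z_1,\dots,z_d]]$. Each $f_j$ divides a nonzero element $g_j$ of
$A_0$, namely the constant term of an integral equation of minimal degree. The
zero set of $g_j$ in $(\ell\Z_\ell)^d$ is closed and has empty interior. By
Baire's theorem, there is a point at which no $g_j$ vanishes. Evaluation at
this point extends to the finite extension $A$ of $A_0$. The extension is a
local morphism onto a finite $\Z_\ell$-algebra, so it is continuous.
\end{proof}

\section{Main theorems}
\label{main}

\subsection{Hecke algebras}
\label{setup}

Suppose that $F$ is totally real. Let $G$ be a nontrivial connected reductive
group over $F$ such that $G(F\otimes\R)$ is compact. Write $\A_f$ for the
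finite ad\`eles of $F$. Fix a compact open subgroup $K=\prod_v K_v$ of the
group of points of $G$ over the finite ad\`eles away from $\ell$, and a finite
set $S$ of places outside which $K_v$ is hyperspecial. The \emph{abstract Hecke
algebra} is the commutative ring
\[\Hk=\bigotimes\nolimits'_{v\notin S}\Z[K_v\backslash G(F_v)/K_v].\]

Choose an open uniform pro-$\ell$ subgroup $U$ of $G(F\otimes\Q_\ell)$, of
dimension $d$. The group $U$ is torsion-free, and the subgroups
$U_n=U^{\ell^n}$ are normal in $U$, have index $\ell^{nd}$ and have trivial
intersection (\cite{DDMS}, chapters 4 and 8). The sets
\[X_n=G(F)\backslash G(\A_f)/KU_n\]
are finite. Let $M_n$ be the module of functions $X_n\to\Z_\ell$, and let
$\T_n$ be the image of $\Hk\otimes\Z_\ell$ in its endomorphism ring. The
\emph{big Hecke algebra} is $\T=\varprojlim_n\T_n$.

\begin{thm}\label{thm_hecke}
Every nonzero element of $\Hk\otimes\Z_\ell$ is a nonzerodivisor in $\T$.
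Consequently, $\Hk\otimes\Z_\ell\to\T/\p$ is injective for every minimal prime
ideal $\p$ of $\T$.
\end{thm}

\subsection{Galois representations}

\begin{thm}\label{thm_two}
For every totally real field $F$ and every prime $\ell$, there is a continuous
representation $\rho:\Gamma_F\to\GL_2(\Ql)$ such that:
\begin{itemize}
\item[(i)] $\det\rho=\chi^{-1}$;
\item[(ii)] the image of $\rho$ is Zariski dense;
\item[(iii)] the numbers $\Tr\rho(\Frob_v)$, for all $v\nmid\ell$, are
algebraically independent.
\end{itemize}
\end{thm}

For the next statement, let $H$ be a split adjoint semisimple group, with split
maximal torus $T$ and simple roots $\alpha_1,\dots,\alpha_r$.

\begin{thm}\label{thm_H}
Let $\ell\geq 5$ be a regular prime. There is a continuous morphism
$\rho:\Gamma_\Q\to H(\Z_\ell)$ with Zariski dense image and the following
property. For each prime $p\neq\ell$, choose $t_p\in T(\Ql)$ conjugate to the
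semisimple part of $\rho(\Frob_p)$. Then the numbers $\alpha_i(t_p)$, for
$1\leq i\leq r$ and $p\neq\ell$, are algebraically independent.
\end{thm}

The consequences for weights are Corollaries \ref{cor_wm}, \ref{cor_st} and
\ref{cor_H}.

\section{Kernels of Hecke operators}
\label{hecke}

We keep the notation of section \ref{setup}. We will bound the kernel of a
Hecke operator on $M_n$ from above by an archimedean argument, and from below
by an $\ell$-adic one.

As $G(F\otimes\R)$ is compact, $G(F)$ is discrete in $G(\A_f)$. For
$x\in G(\A_f)$, the group $G(F)\cap xKUx^{-1}$ is therefore finite. It embeds
into a conjugate of $U$, so it is trivial. Let $x_1,\dots,x_s$ be
representatives of $X_0$. Then
\[\{1,\dots,s\}\times U/U_n\longrightarrow X_n,\qquad (i,u)\longmapsto x_iu\]
is a bijection. In particular, $|X_n|=s\ell^{nd}$, and $M_n$ is free of rank
$s$ over $\Lambda_n=\Z_\ell[U/U_n]$, where $U$ acts by right translations. This
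action commutes with that of $\Hk$.

\subsection{The upper bound}

We regard $h\in\Hk\otimes\C$ as a compactly supported $K$-bi-invariant
function, and we set $h^*(g)=\overline{h(g^{-1})}$. The action on
$\phi:X_n\to\C$ is
\[(h\phi)(x)=\sum_{gK}h(g)\phi(xg).\]
As the groups $G(F)\cap xKU_nx^{-1}$ are trivial, Haar measure induces a
multiple of the counting measure on $X_n$. So $h^*$ is the adjoint of $h$ on
$\C^{X_n}$. The operator norm of $h$ is at most $\sum_{gK}|h(g)|$, for every
$n$.

\begin{lemma}\label{trace}
Let $h\in\Hk\otimes\C$. For $n$ large enough, the trace of $h$ on $\C^{X_n}$ is
$|X_n|\,h(1)$.
\end{lemma}

\begin{proof}
The trace is the sum of $h(g)$ over the pairs $(x_iu,gK)$ such that $x_iug$ and
$x_iu$ have the same image in $X_n$. For such a pair there is $\gamma\in G(F)$
with $u^{-1}x_i^{-1}\gamma x_iu\in gKU_n$. As $u$ commutes with $gK$ and
normalizes $U_n$, this means that $x_i^{-1}\gamma x_i\in gKU_n$.

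Only finitely many cosets $gK$ meet the support of $h$. For each of them and
each $i$, the set $G(F)\cap x_igKUx_i^{-1}$ is finite. As $\bigcap_n U_n=\{1\}$
and $G(F)$ injects into $G(F\otimes\Q_\ell)$, the condition above forces
$\gamma=1$ once $n$ is large, and then $gK=K$. The coset $K$ contributes $h(1)$
at each point of $X_n$.
\end{proof}

We need the following form of the Satake isomorphism and of Macdonald's formula
for the spherical Plancherel measure (\cite{Mac}; see also \cite{ST}, sections
2 and 3). Let $\Sigma$ be a finite set of places outside $S$, and let
$\Hk_\Sigma$ be the tensor product of the complex Hecke algebras at the places
of $\Sigma$. Then there are a compact torus $Y$, a continuous function
$\delta\geq 0$ on $Y$ and an injective algebra morphism $h\mapsto\widehat h$
from $\Hk_\Sigma$ to the trigonometric polynomials on $Y$, such that
\[\widehat{h^*}=\overline{\widehat h}\qquad\text{and}\qquad
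h(1)=\int_Y\widehat h(y)\delta(y)\,dy.\]

\begin{prop}\label{upper}
If $h\in\Hk\otimes\C$ is nonzero, then
\[\lim_{n\to\infty}\frac{\dim\Ker(h,\C^{X_n})}{|X_n|}=0.\]
\end{prop}

\begin{proof}
Choose $\Sigma$ with $h\in\Hk_\Sigma$. Choose $R>0$ larger than
$\sup|\widehat h|^2$ and than the norms of $h^*h$ on all the $\C^{X_n}$. For
$k\geq 1$, set $h_k=(1-h^*h/R)^k$. This operator is positive semidefinite, and
it is the identity on the kernel of $h$. So the dimension of that kernel is at
most $\Tr(h_k)$. By Lemma \ref{trace},
\[\limsup_{n\to\infty}\frac{\dim\Ker(h,\C^{X_n})}{|X_n|}\leq h_k(1)
=\int_Y\bigl(1-|\widehat h(y)|^2/R\bigr)^k\delta(y)\,dy.\]
A nonzero trigonometric polynomial vanishes only on a set of measure $0$. By
dominated convergence, the integral tends to $0$ as $k\to\infty$.
\end{proof}

\subsection{The lower bound}

Let $\Lambda=\varprojlim\Lambda_n=\Z_\ell[[U]]$. The next lemma is a special
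case of Harris's estimate \cite{Ha}.

\begin{lemma}\label{lower}
If $f\in\Lambda$ is nonzero, then the $\Z_\ell$-rank of $\Lambda_nf$ is
$\ell^{nd}-O(\ell^{n(d-1)})$.
\end{lemma}

\begin{proof}
After dividing $f$ by a power of $\ell$, we may assume that its image
$\overline f$ in $\Fl[[U]]$ is nonzero. The rank of $\Lambda_n/\Lambda_nf$ is
at most the dimension of
\[Q_n=\Fl[U/U_n]/\Fl[U/U_n]\overline f.\]

Let $u_1,\dots,u_d$ be topological generators of $U$. By Lazard's theorem
(\cite{DDMS}, Theorem 7.24), the graded ring of $\Fl[[U]]$ for the powers of
the maximal ideal is the polynomial ring $\Fl[Y_1,\dots,Y_d]$, where $Y_i$ is
the symbol of $u_i-1$. Let $P\neq 0$ be the symbol of $\overline f$. As
$u_i^{\ell^n}-1=(u_i-1)^{\ell^n}$, the graded module of $Q_n$ is a quotient of
\[\Fl[Y_1,\dots,Y_d]/(P,Y_1^{\ell^n},\dots,Y_d^{\ell^n}).\]
This ring vanishes in degrees $\geq d\ell^n$. The part of
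$\Fl[Y_1,\dots,Y_d]/(P)$ of degree $<N$ has dimension $O(N^{d-1})$, and the
lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_hecke}]
Let $M=\varprojlim M_n$, where the transition maps are given by summation over
the fibers of $X_{n+1}\to X_n$. They are surjective and commute with $\Hk$ and
with $U$. So $M$ is a free $\Lambda$-module of rank $s$, on which $\T$ acts
faithfully by $\Lambda$-linear maps.

Let $h\in\Hk\otimes\Z_\ell$ be nonzero. We claim that $h$ is injective on $M$.
Suppose that $hm=0$ with $m\neq 0$, and let $f\in\Lambda$ be a nonzero
coordinate of $m$. The kernel of $h$ on $M_n$ contains the $\Lambda_n$-module
generated by the image of $m$, and this module surjects onto $\Lambda_nf$. By
Lemma \ref{lower},
\[\liminf_{n\to\infty}\frac{\operatorname{rank}\Ker(h,M_n)}{|X_n|}\geq
\frac1s.\]
After choosing an embedding $\Q_\ell\to\C$, this contradicts Proposition
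\ref{upper}. This proves the claim.

If $\tau\in\T$ and $h\tau=0$, then $\tau M=0$ by the claim, so $\tau=0$. The
last statement follows because, in any commutative ring, a minimal prime ideal
consists of zerodivisors.
\end{proof}

\section{Sheaves of rank $2$}
\label{ranktwo}

Let $D$ be a quaternion algebra over the totally real field $F$ that is
ramified at all infinite places and split at all $v\nmid\ell$. It exists,
because we may let it ramify at one place above $\ell$ when $[F:\Q]$ is odd.
We apply section \ref{hecke} to $G=D^\times/F^\times$, with
$K_v=\mathrm{PGL}_2(\mathcal O_v)$ and $S=\varnothing$. Then $\Hk$ is the
polynomial ring $\Z[T_v:v\nmid\ell]$.

\subsection{Classical points}

The operators $T_v$ on $M_n$ are given by commuting symmetric integer matrices.
So they are simultaneously diagonalizable, and $\T_n$ is reduced. We call a
morphism of $\Z_\ell$-algebras $x:\T\to\Ql$ \emph{classical} if it factors
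through some $\T_n$. The intersection of the kernels of the classical points is
zero.

For each classical point $x$, there is a continuous representation
$\rho_x:\Gamma_F\to\GL_2(\Ql)$ with $\det\rho_x=\chi^{-1}$ and
$\Tr\rho_x(\Frob_v)=x(T_v)$ for all $v$. Indeed, there are two cases.
\begin{itemize}
\item[(a)] The point $x$ comes from a one-dimensional automorphic
representation, given by a character $\eta$ of $\Gamma_F$ with $\eta^2=1$. Then
$\rho_x=\eta\oplus\eta\chi^{-1}$. By Hermite's theorem, there are finitely many
such points.
\item[(b)] By the Jacquet--Langlands correspondence \cite{JL}, the point $x$
comes from a Hilbert cusp form of parallel weight $2$, with trivial central
character and level dividing a power of $\ell$. Then $\rho_x$ exists by
\cite{Ca} and \cite{Ta1}, and it is irreducible by a theorem of Ribet (see
\cite{Ta3}, section 3).
\end{itemize}

Recall that a $2$-dimensional determinant on a group $\Gamma$, with values in a
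commutative ring $A$, is a pair consisting of a morphism
$\mathrm{d}:\Gamma\to A^\times$ and a central function $t:\Gamma\to A$ such that
$t(1)=2$ and
\[t(g)t(g')=t(gg')+\mathrm{d}(g)t(g^{-1}g')\]
(\cite{Ch}, Lemma 1.9).

\begin{prop}\label{noeth}
There is a continuous function $t:\Gamma_F\to\T$ such that $(t,\chi^{-1})$ is a
determinant and $t(\Frob_v)=T_v$ for all $v$. The ring $\T$ is a finite product
of complete Noetherian local rings with finite residue fields.
\end{prop}

\begin{proof}
The ring $\T_n$ is a compact subring of $\prod_x\Ql$, where $x$ runs through
its finitely many points. The continuous function $(\Tr\rho_x)_x$ takes the
Frobenius elements into $\T_n$. By Chebotarev's theorem, it takes all of
$\Gamma_F$ into $\T_n$. We get $t$ by passing to the limit over $n$.

Filter $M_n/\ell$ by the powers of the augmentation ideal of $\Fl[U/U_n]$,
which is nilpotent. As $M_n$ is free over $\Lambda_n$, the graded pieces are
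direct sums of copies of the $\Hk$-module $M_0/\ell$. So every maximal ideal of
$\T_n$ comes from $\T_0$. Hence $\T$ is a finite product of profinite local
rings with finite residue fields.

Every open subgroup of $\Gamma_F$ has only finitely many continuous morphisms
to $\Fl$. Under this condition, a continuous determinant of $\Gamma_F$ over a
finite field of characteristic $\ell$ has a Noetherian universal deformation
ring (\cite{Ch}, section 3). Each local factor of $\T$ receives a continuous
morphism from such a ring. Its image is closed and contains all the $T_v$, so
it is surjective.
\end{proof}

\subsection{Construction of the sheaf}

\begin{proof}[Proof of Theorem \ref{thm_two}]
Let $\p$ be a minimal prime ideal of $\T$, and set $A=\T/\p$. By Theorem
\ref{thm_hecke} and Proposition \ref{noeth}, the ring $A$ satisfies the
hypotheses of Lemma \ref{point} and contains $\Hk$.

We first show that some classical point of type (b) factors through $A$. The
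kernel of a point $x$ of type (a) is not contained in $\p$, because it contains
the nonzero element $T_v-x(T_v)$ of $\Hk$. So we can find $a\notin\p$ that
vanishes at the finitely many points of type (a) and lies in the finitely many
other minimal prime ideals. As $a\neq 0$, there is a classical point $x_0$ with
$x_0(a)\neq 0$. This point is of type (b), and the only minimal prime that its
kernel can contain is $\p$.

As $\rho_{x_0}$ is irreducible, its restriction to the commutator subgroup of
$\Gamma_F$ is semisimple and nontrivial. So this subgroup contains an element
$c$ such that $t(c)-2$ is nonzero in $A$. By Lemma \ref{point}, there is a
continuous $x:A\to\Ql$ that vanishes neither on $t(c)-2$ nor on any nonzero
element of the countable ring $\Hk$. The continuous determinant
$(x\circ t,\chi^{-1})$ comes from a continuous semisimple representation
$\rho:\Gamma_F\to\GL_2(\Ql)$ (\cite{Ta2}, Theorem 1). Properties (i) and (iii)
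hold by construction.

As $\Tr\rho(c)\neq 2$, the representation $\rho$ is not a sum of two
characters. So it is irreducible, and the Zariski closure of its image is
reductive. Suppose that this closure does not contain $\SL_2$. Then its
identity component is a torus.

If this torus is central, then the projective image of $\rho$ is finite, and
all the numbers $\Tr\rho(\Frob_v)^2/q_v$ are algebraic. If it is not central,
then $\rho$ is induced from a quadratic extension of $F$, and
$\Tr\rho(\Frob_v)=0$ at the inert places. Both cases contradict (iii). So the
closure contains $\SL_2$, and it is $\GL_2$ by (i).
\end{proof}

\section{Other monodromy groups}
\label{regular}

In this section $\ell\geq 5$ is regular. Let $\Delta=\Gal(\Q(\mu_\ell)/\Q)$,
and let $\omega:\Delta\to\Z_\ell^\times$ be the Teichm\"uller character. Let
$I\subset\Z/(\ell-1)\Z$ consist of $0$ and the odd classes.

\subsection{A presentation of the Galois group}

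Let $\Omega$ be the maximal pro-$\ell$ extension of $\Q(\mu_\ell)$ unramified
outside $\ell$. Set $\Gamma=\Gal(\Omega/\Q)$ and $P=\Gal(\Omega/\Q(\mu_\ell))$.
By a theorem of Shafarevich and class field theory, $P$ is a free pro-$\ell$
group of rank $(\ell+1)/2$, and its Frattini quotient $P/\Phi(P)$ is isomorphic
to $\bigoplus_{i\in I}\Fl(\omega^i)$ as a $\Delta$-module (see \cite{Gr}).

Let $P'$ be the free pro-$\ell$ group on generators $(s_i)_{i\in I}$. We let
$\sigma\in\Delta$ act on it by $s_i\mapsto s_i^{\omega^i(\sigma)}$. The next
lemma is well known (compare \cite{Gr}, section 2).

\begin{lemma}\label{pres}
There is an isomorphism $P'\rtimes\Delta\simeq\Gamma$ compatible with the
projections to $\Delta$.
\end{lemma}

\begin{proof}
As the order of $\Delta$ is prime to $\ell$, we have
$\Gamma/\Phi(P)\simeq(P'/\Phi(P'))\rtimes\Delta$. The group $P'\rtimes\Delta$
has $\ell$-cohomological dimension $1$. So its morphism to $\Gamma/\Phi(P)$
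lifts to $\Gamma$ (\cite{Se1}, I.3.4, Proposition 16). The lift maps $P'$ onto
$P$, because it does so on Frattini quotients. A surjection between free
pro-$\ell$ groups of the same finite rank is an isomorphism.
\end{proof}

We identify $\Gamma$ with $P'\rtimes\Delta$. The character $\chi\omega^{-1}$ is
trivial on $\Delta$ and on the $s_i$ with $i\neq 0$, and it sends $s_0$ to a
topological generator of $1+\ell\Z_\ell$. Let $c:\Gamma\to\Z_\ell$ be the
morphism that sends $s_0$ to $1$ and is zero on $\Delta$ and on the other
$s_i$. Then $c$ is a nonzero multiple of $\log\chi$. It follows that the
numbers $c_p=c(\Frob_p)$, for $p\neq\ell$, are linearly independent over $\Z$.
Indeed, a positive rational number prime to $\ell$ whose $\ell$-adic logarithm
is zero is equal to $1$.

\subsection{A family of representations}

\begin{proof}[Proof of Theorem \ref{thm_H}]
We use the simple roots to identify $T$ with $\mathbb G_m^r$, and we set
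$\lambda(a)=(a,\dots,a)$. Let $e$ (resp.\ $f$) be the sum of the Chevalley
basis vectors for the simple roots (resp.\ for their opposites). Then
$\lambda(a)$ multiplies $e$ by $a$ and $f$ by $a^{-1}$.

Let $A=\Z_\ell[[z_1,\dots,z_r,y]]$. The kernel of $H(A)\to H(\Fl)$ is a
pro-$\ell$ group. It contains $\exp(\ell ye)$ and $\exp(\ell yf)$, because
$\ell^k/k!\in\Z_\ell$ for all $k$. As $\ell\geq 5$, the elements $0$, $1$ and
$-1$ of $I$ are distinct. By Lemma \ref{pres}, there is a continuous morphism
$\rho_A:\Gamma\to H(A)$ that is equal to $\lambda\circ\omega$ on $\Delta$,
satisfies
\[\rho_A(s_0)=(1+z_1,\dots,1+z_r),\quad \rho_A(s_1)=\exp(\ell ye),\quad
\rho_A(s_{-1})=\exp(\ell yf),\]
and is trivial on the other $s_i$.

Let $\Sigma$ be a finite set of primes different from $\ell$. Let $\varphi$ be
a nonzero regular function on $H_\Q^\Sigma$ that is invariant under conjugation
in each variable. We claim that the element
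\[a_\varphi=\varphi\bigl((\rho_A(\Frob_p))_{p\in\Sigma}\bigr)\in A[1/\ell]\]
is nonzero. Modulo $y$, the element $\rho_A(\Frob_p)$ lies in $T$, and its
$i$th coordinate is $\omega(\Frob_p)(1+z_i)^{c_p}$. The restriction of
$\varphi$ to $T^\Sigma$ is a nonzero Laurent polynomial. Its monomial with
exponents $(n_{p,i})$ contributes a nonzero multiple of
\[\prod_{i=1}^r(1+z_i)^{\sum_p n_{p,i}c_p}.\]
As the $c_p$ are linearly independent over $\Z$, distinct monomials give
distinct characters of $(1+\ell\Z_\ell)^r$. The claim follows from the linear
independence of characters.

By the Baire argument in the proof of Lemma \ref{point}, there is a point of
$(\ell\Z_\ell)^{r+1}$ at which $y$ and all the $a_\varphi$ are nonzero, and the
$1+z_i$ are multiplicatively independent. Let $\rho$ be the specialization of
$\rho_A$ at this point.

The Zariski closure of the image of $\rho$ contains $T$, and its Lie algebra
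contains $e$ and $f$. This Lie algebra is stable under $T$, so it contains the
root vectors of all the $\pm\alpha_i$. Hence the closure is $H$.

Finally, evaluation at $(t_p)_{p\in\Sigma}$ defines a prime ideal of
$\Q[T^\Sigma]$. By Chevalley's restriction theorem and the nonvanishing of the
$a_\varphi$, this ideal contains no nonzero invariant of the Weyl group of
$H^\Sigma$. As the domain $\Q[T^\Sigma]$ is integral over these invariants, the
ideal is zero. This is the required algebraic independence.
\end{proof}

\section{Consequences for weights}
\label{weights}

\subsection{Weight and monodromy}

Let $\rho$ be as in Theorem \ref{thm_two}, and write $a_v=\Tr\rho(\Frob_v)$.
The eigenvalues of $\rho(\Frob_v)$ are the roots of $X^2-a_vX+q_v$. They both
have $\iota$-weight $1$ as soon as $\iota(a_v)$ lies in the real interval
$J_v=(-2\sqrt{q_v},2\sqrt{q_v})$.

\begin{cor}\label{cor_wm}
For every place $v_0\nmid\ell$, there is an $\iota$ such that the eigenvalues
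of $\rho(\Frob_v)$ have $\iota$-weight $1$ for all $v\neq v_0$, while those of
$\rho(\Frob_{v_0})$ have $\iota$-weights $0$ and $2$.

In particular, the analogue of Theorem 1.8.4 of \cite{De} is false for
irreducible $\iota$-pure horizontal sheaves with cyclotomic determinant.
\end{cor}

\begin{proof}
Apply Lemma \ref{iota} with $B_v=J_v$ for $v\neq v_0$ and with
\[B_{v_0}=\{z+q_{v_0}z^{-1}:|z|=1\}.\]
The eigenvalues at $v_0$ are then sent to $z$ and $q_{v_0}z^{-1}$, for some $z$
of absolute value $1$. As $\rho$ is unramified at $v_0$, its monodromy
filtration there is trivial. So the analogue of Deligne's theorem would give
weight $1$ to both eigenvalues.
\end{proof}

\begin{cor}\label{cor_H}
Let $\rho$ be as in Theorem \ref{thm_H}, with $H$ nontrivial, and let
$p_0\neq\ell$. There is an $\iota$ such that, for every algebraic
representation $V$ of $H$ and every $p\neq p_0,\ell$, the eigenvalues of
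$\Frob_p$ on $V$ have $\iota$-weight $0$, while the $\iota$-weights of
$\Frob_{p_0}$ on $\mathrm{Lie}(H)$ are $0$ and twice the heights of the roots.
\end{cor}

\begin{proof}
By Lemma \ref{iota}, we can arrange that $|\iota\alpha_i(t_p)|=1$ for
$p\neq p_0$ and that $|\iota\alpha_i(t_{p_0})|=p_0$, for all $i$. The simple
roots form a basis of the character group of $T$, and the result follows.
\end{proof}

\subsection{Equidistribution and $L$-functions}

Deligne's proof of the weight-monodromy theorem uses the meromorphic
continuation of $L$-functions, which Grothendieck's trace formula provides for
every sheaf over a finite field. This continuation also fails for our examples,
as does the equidistribution theorem (\cite{De}, 3.5.3). We return to the
representation of Theorem \ref{thm_two}, order the places by their norms, and
set
\[L(\iota\rho,s)=\prod_{v\nmid\ell}
\bigl(1-\iota(a_v)q_v^{-s}+q_v^{1-2s}\bigr)^{-1}.\]

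\begin{cor}\label{cor_st}
Each of the following can be achieved by some $\iota$ for which the eigenvalues
of $\rho(\Frob_v)$ have $\iota$-weight $1$ at every $v\nmid\ell$.
\begin{itemize}
\item[(i)] The numbers $\iota(a_v)/\sqrt{q_v}$ are equidistributed for any
given probability measure on $[-2,2]$.
\item[(ii)] For any given $\kappa\in(-2,2)$, there is $C\neq 0$ such that
$L(\iota\rho,s)\sim C(s-3/2)^{-\kappa}$ as $s$ decreases to $3/2$. If
$\kappa\notin\Z$, then $L(\iota\rho,s)$ has no meromorphic continuation to a
neighborhood of $3/2$.
\end{itemize}
\end{cor}

\begin{proof}
For (i), let $v_j$ be the $j$th place, and let $(y_j)$ be a sequence in
$[-2,2]$ that is equidistributed for the given measure. Apply Lemma \ref{iota}
to the sets
\[B_{v_j}=\{b\in J_{v_j}:|b/\sqrt{q_{v_j}}-y_j|<1/j\}.\]

For (ii), apply it to the sets
$B_v=\{b\in J_v:|b/\sqrt{q_v}-\kappa|<1/q_v\}$. Write
$\iota(a_v)=2\sqrt{q_v}\cos\theta_v$. For $\mathrm{Re}(s)>3/2$, we have
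\[\log L(\iota\rho,s)=\sum_v\sum_{m\geq 1}\frac{2\cos(m\theta_v)}{m}\,
q_v^{m(1/2-s)}.\]
The terms with $m\geq 2$ converge absolutely for $\mathrm{Re}(s)>1$, and so
does $\sum_v(2\cos\theta_v-\kappa)q_v^{1/2-s}$. Hence
$\log L(\iota\rho,s)-\kappa\log\zeta_F(s-1/2)$ extends holomorphically to
$\mathrm{Re}(s)>1$. As $\zeta_F$ has a simple pole at $1$, this gives (ii).
\end{proof}

\begin{rmk}
The method cannot produce sheaves that are pure for every $\iota$. Their
Frobenius traces are algebraic, whereas the method depends on choosing traces
that are transcendental. Whether purity for every $\iota$, together with finite
ramification, implies the weight-monodromy property is a question that we leave
open.
\end{rmk}

\begin{thebibliography}{DDMS}

\bibitem[Ca]{Ca} H. Carayol, \emph{Sur les repr\'esentations $\ell$-adiques
associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ecole Norm. Sup. 19
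(1986).

\bibitem[CE]{CE} F. Calegari and M. Emerton, \emph{Bounds for multiplicities of
unitary representations of cohomological type in spaces of cusp forms}, Ann. of
Math. 170 (2009).

\bibitem[Ch]{Ch} G. Chenevier, \emph{The $p$-adic analytic space of
pseudocharacters of a profinite group and pseudorepresentations over arbitrary
rings}, in Automorphic forms and Galois representations, vol.~1, Cambridge
Univ. Press, 2014.

\bibitem[CR]{CR} C. Cornut and J. Ray, \emph{Generators of the pro-$p$ Iwahori
and Galois representations}, Int. J. Number Theory 14 (2018).

\bibitem[DDMS]{DDMS} J. Dixon, M. du Sautoy, A. Mann and D. Segal,
\emph{Analytic pro-$p$ groups}, second edition, Cambridge Univ. Press, 1999.

\bibitem[De]{De} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math.
IH\'ES 52 (1980).

\bibitem[Gr]{Gr} R. Greenberg, \emph{Galois representations with open image},
Ann. Math. Qu\'ebec 40 (2016).

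\bibitem[Ha]{Ha} M. Harris, \emph{$p$-adic representations arising from descent
on abelian varieties}, Compositio Math. 39 (1979); correction, 121 (2000).

\bibitem[Hi]{Hi} H. Hida, \emph{Transcendence of Hecke operators in the big
Hecke algebra}, Duke Math. J. 163 (2014).

\bibitem[Hu]{Hu} A. Huber, \emph{Mixed perverse sheaves for schemes over number
fields}, Compositio Math. 108 (1997).

\bibitem[JL]{JL} H. Jacquet and R. Langlands, \emph{Automorphic forms on
$\GL(2)$}, Lecture Notes in Math. 114, Springer, 1970.

\bibitem[KLR]{KLR} C. Khare, M. Larsen and R. Ramakrishna, \emph{Constructing
semisimple $p$-adic Galois representations with prescribed properties}, Amer.
J. Math. 127 (2005).

\bibitem[La]{La} L. Lafforgue, \emph{Chtoucas de Drinfeld et correspondance de
Langlands}, Invent. Math. 147 (2002).

\bibitem[L\"u]{Lu} W. L\"uck, \emph{Approximating $L^2$-invariants by their
finite-dimensional analogues}, Geom. Funct. Anal. 4 (1994).

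\bibitem[Mac]{Mac} I. Macdonald, \emph{Spherical functions on a group of
$p$-adic type}, Publ. Ramanujan Institute 2, 1971.

\bibitem[Mi]{Mi} D. Miller, \emph{Counterexamples related to the Sato--Tate
conjecture}, thesis, Cornell University, 2017.

\bibitem[Mo]{Mo} S. Morel, \emph{Mixed $\ell$-adic complexes for schemes over
number fields}, arXiv preprint, 2018.

\bibitem[Sc]{Sc} P. Scholze, \emph{Perfectoid spaces}, Publ. Math. IH\'ES 116
(2012).

\bibitem[Se1]{Se1} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[Se2]{Se2} J.-P. Serre, \emph{R\'epartition asymptotique des valeurs
propres de l'op\'erateur de Hecke $T_p$}, J. Amer. Math. Soc. 10 (1997).

\bibitem[ST]{ST} S. W. Shin and N. Templier, \emph{Sato--Tate theorem for
families and low-lying zeros of automorphic $L$-functions}, Invent. Math. 203
(2016).

\bibitem[Ta1]{Ta1} R. Taylor, \emph{On Galois representations associated to
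Hilbert modular forms}, Invent. Math. 98 (1989).

\bibitem[Ta2]{Ta2} R. Taylor, \emph{Galois representations associated to Siegel
modular forms of low weight}, Duke Math. J. 63 (1991).

\bibitem[Ta3]{Ta3} R. Taylor, \emph{On Galois representations associated to
Hilbert modular forms II}, in Elliptic curves, modular forms and Fermat's last
theorem, International Press, 1995.

\end{thebibliography}

\end{document}
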